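\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\la}{\mathsf{la}}
\newcommand{\opa}{\mathsf{op}_1}
\newcommand{\opb}{\mathsf{op}_2}
\newcommand{\ara}{\mathsf{ar}_1}
\newcommand{\arb}{\mathsf{ar}_2}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\rb}{\mathsf{rb}}
\newcommand{\hy}{\mathsf{hy}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}[1]{\langle #1\rangle}
\newcommand{\Prec}{\mathrm{Prec}}
\newcommand{\hyb}[2]{\mathsf{#1}\mathbin{\Diamond}\mathsf{#2}}

\title{Deciding the equivalence of eval-readback\\ and eval-apply big-step evaluators}
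\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nogueira and Garc\'ia-P\'erez gave a sufficient condition for an eval-readback
evaluator and an eval-apply evaluator of the pure lambda calculus to define the
same strategy, in some cases modulo commuting redexes. It requires a uniform
eval, a single readback and a balanced hybrid, and covers 22 pairs of
evaluators. We give necessary and sufficient conditions for arbitrary finite
systems of mutually recursive evaluators in either style, assuming only that
operators are evaluated. One-step equivalence and equivalence modulo commuting
redexes are PSPACE-complete. Big-step equivalence is decidable too, and two
evaluators that converge on the same terms always deliver the same results in
the same number of steps. For each of the three equivalences it is decidable
whether a given evaluator has an eval-readback equivalent.
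\end{abstract}

\section*{Extended abstract}
Whether an evaluator converges on a given term is undecidable. Which subterms it
inspects before its next contraction, however, is decided by a finite automaton
that reads paths from the root of the term. We compare evaluators through these
automata.

Two evaluators perform the same contractions, up to commuting redexes, exactly
when their automata accept the same language. A further finite-state invariant
fixes the order of the contractions. When the languages differ, one evaluator
contracts some redex ahead of the other. The results agree exactly when the
other is bound to catch up before the redex can be erased or copied, and does no
observable extra work in the process. A pushdown automaton checks this
condition.

\section{Introduction}

\subsection{The background}
An \emph{eval-apply} evaluator is a recursive function with clauses for
variables, abstractions, redexes and neutral applications. It may delegate
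subterms to other evaluators, as the hybrid evaluators of Sestoft \cite{Ses02}
do. An \emph{eval-readback} evaluator leaves all contraction to one function,
eval. Its readback walks over the result and restarts eval on selected subterms.
Paulson's \texttt{byValue} and \texttt{byName} \cite{Pau96} and the normaliser of
Gr\'egoire and Leroy \cite{GL02} have this form.

Nogueira and Garc\'ia-P\'erez \cite{NGP24} describe both styles by templates with
evaluator parameters. Their main result \cite[Sec.~8.3]{NGP24} fuses a uniform
eval and a well-formed readback into a balanced hybrid eval-apply evaluator,
using the program transformation of \cite{OS07}. It yields 22 equivalences. Six
of them are obtained only modulo commuting redexes.

\subsection{The problem}
That result leaves four questions unanswered. When are two evaluators
equivalent if they fall outside its provisos? When is the qualification about
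commuting redexes needed? When do different strategies deliver the same results?
Which eval-apply evaluators have an eval-readback equivalent? The last is posed
as an open question in \cite[Sec.~1.2]{NGP24}, and is left unsettled there even
for the unbalanced hybrids, such as hybrid applicative order.

\subsection{The setting}
We use the eval-apply template of \cite{NGP24} on all pure lambda terms, open and
divergent ones included. There may be any finite number of mutually recursive
functions, and each parameter may be any composition of them. Our one hypothesis
is that the parameter which first evaluates the operator of an application is
not the identity. The provisos of \cite{NGP24} imply it. A readback is a function
that only receives weak head normal forms and so needs no contraction rule.

\subsection{The contributions}
\begin{enumerate}
\item[\textbf{C1}] \textbf{Structuring by regular languages.} Every evaluator
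defines a history-free strategy and has a regular language of paths
(Sections~\ref{sec:styles} and~\ref{sec:struct}).

\item[\textbf{C2}] \textbf{One-step equivalence.} We characterise one-step
equivalence and equivalence modulo commuting redexes, and prove both
PSPACE-complete (Theorem~\ref{thm:one}). Every composition can be fused modulo
commuting redexes, and we determine when fusion is exact
(Corollary~\ref{cor:fusion}).

\item[\textbf{C3}] \textbf{Big-step equivalence.} We characterise big-step
equivalence and prove it decidable. It coincides with having the same domain of
convergence, and it preserves the number of steps (Theorem~\ref{thm:big}).

\item[\textbf{C4}] \textbf{Expressive power.} We compute the least number of
contracting functions needed to define a given strategy
(Theorem~\ref{thm:rank}). For all three equivalences we decide whether an
eval-readback equivalent exists (Corollary~\ref{cor:power}).
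\end{enumerate}
Section~\ref{sec:summary} applies these results to the 63 evaluators listed in
\cite{NGP24}. Exactly 18 of the 22 equivalences hold without qualification. No
unbalanced hybrid has an eval-readback equivalent, even in the big-step sense.

\section{Technical preliminaries}
Terms are taken up to renaming of bound variables, which are chosen distinct from
each other and from the free variables. We write $B[N/x]$ for substitution and
$C\pl{H}$ for filling the hole $\Box$ of a context, possibly with capture. A term
is \emph{rigid} if it has the form $xN_1\cdots N_m$ with $m\ge0$, and
\emph{neutral} if also $m\ge1$. A weak head normal form (WHNF) is an abstraction
or a rigid term. Reduction preserves both kinds of WHNF. A \emph{step} is the
contraction of a redex at a specified position. We use
\[
\I=\lambda x.x,\qquad \F=\lambda y.\I,\qquad \Delta=\lambda x.xx,\qquad
\Omega=\I\Delta\Delta .
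\]
Like the usual $\Delta\Delta$, this $\Omega$ does not reduce to a WHNF.

We use three facts from automata theory. Nondeterministic polynomial space equals
PSPACE, and emptiness of pushdown automata is decidable in polynomial time
\cite{HU79}. Equivalence of nondeterministic finite automata over two letters,
with all states accepting, is PSPACE-complete \cite[Thm.~1]{KRS09}.

\section{The eval-apply and eval-readback evaluator styles}\label{sec:styles}

\subsection{Natural semantics}
\begin{defi}
A \emph{system} is a finite set $Q$ of \emph{names}, each with five parameters
$\la(q)$, $\opa(q)$, $\ara(q)$, $\opb(q)$, $\arb(q)\in Q^*$, where
$\opa(q)\ne\eps$. An \emph{evaluator} is a word over $Q$. Its names are applied
from left to right, so $\eps$ is the identity and the word $\ev\,\rb$ means
$\rb\circ\ev$. A name $q$ obeys $q(x)=x$ and the rules
\[
\frac{\la(q)(B)=B'}{q(\lambda x.B)=\lambda x.B'}\qquad\quad
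\frac{\opa(q)(M)=\lambda x.B\quad \ara(q)(N)=N'\quad q(B[N'/x])=B'}{q(MN)=B'}
\]
\[
\frac{\opa(q)(M)=M'\quad M'\text{ is no abstraction}\quad \opb(q)(M')=M''\quad
\arb(q)(N)=N'}{q(MN)=M''N'} .
\]
\end{defi}
We list parameters in the order $(\la,\opa,\ara,\opb,\arb)$. Premises are executed
from left to right, the shared first premise only once. The \emph{run} of $u$ on
$M$ is the sequence of contractions performed, seen as steps of the whole term.
Its length is $t_u(M)\le\infty$. In the absence of contractions the recursion is
structural, so $u$ converges on $M$ iff $t_u(M)<\infty$. Let $D(u)$ be the set of
such $M$. We call $M$ \emph{$u$-final} if $t_u(M)=0$.

\begin{defi}
Evaluators $u$ and $v$ are
\begin{itemize}
\item \emph{one-step equivalent}, $u\equiv v$, if they have the same run on every
term;
\item \emph{equivalent modulo commuting redexes}, $u\approx v$, if $D(u)=D(v)$ and
their runs on each term of this set differ by exchanges of adjacent steps lying
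in different operands of a neutral subterm;
\item \emph{big-step equivalent}, $u\simeq v$, if they are equal as partial
functions.
\end{itemize}
\end{defi}
Each relation implies the next. Equivalence modulo commuting redexes also
preserves the lengths of runs.

\begin{lem}\label{lem:restart}
Let $u\ne\eps$.
\begin{enumerate}
\item[(a)] A $u$-final term is a WHNF, and its reducts are $u$-final.
\item[(b)] Every result of $u$ is $u$-final.
\item[(c)] If the run of $u$ on $M$ starts with $M\to M_1$, the remainder is the
run of $u$ on $M_1$.
\end{enumerate}
\end{lem}
\begin{proof}
A term is final for a word iff it is final for each of its names. For a name $q$,
variables are final, and $\lambda x.B$ is final iff $B$ is $\la(q)$-final. An
application $PN$ is final iff $P$ is an $\opa(q)\opb(q)$-final non-abstraction and
$N$ is $\arb(q)$-final. Part (a) follows by induction on terms, since
$\opa(q)\ne\eps$ forces this $P$ to be rigid.

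Part (b) follows by induction on derivations. By (a), a result that is final for
one name stays final for it when later names are applied.

For (c), use induction on $M$, first for names and then for words. For a name,
the claim is immediate if the step is at the root. Otherwise apply the induction
hypothesis to the premise that makes the step. By (a), the earlier premises still
make no step on $M_1$, and a rigid operator stays rigid. For a word, the names
before the one that makes the step likewise make no step on $M_1$.
\end{proof}

By (c), evaluators are history-free, and $u\equiv v$ iff they have the same first
step, or none, on every term. By (a) and (b), repeated names in a word do
nothing. The \emph{reduced form} of a word keeps only the first occurrence of each
name.

\subsection{Characterisation of the styles}\label{sec:char}
\begin{defi}
A name called in the execution of $u$ on some term is a \emph{readback} of $u$ if
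its $\opb$ is $\eps$ and executions of $u$ only call it on WHNFs. Otherwise it is
\emph{contracting}. An \emph{eval-apply evaluator} is a single name. An
\emph{eval-readback evaluator} is an evaluator with exactly one contracting name.
\end{defi}
A readback never uses the contraction rule, and its rule for applications has one
premise for the operator and one for the operand. Our notion of eval-readback
evaluator is wider than that of \cite{NGP24}: there may be several readbacks, and
eval may call them.

The evaluators of \cite{NGP24} use names of three shapes:
\[
\ev=(*,\ev,*,\eps,*),\qquad \hy=(*,\ev,*,\hy,*),\qquad \rb=(*,\rb,\eps,\eps,*).
\]
The starred parameters of the \emph{uniform} $\ev$ lie in $\{\eps,\ev\}$, and those
of the \emph{hybrid} $\hy$ lie in $\{\eps,\ev,\hy\}$. The hybrid is \emph{balanced}
if $\ara(\hy)=\ara(\ev)$. A starred parameter of $\rb$ lies in
$\{\eps,\ev,\ev\,\rb\}$ if the same parameter of $\ev$ is $\eps$, and in
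$\{\eps,\rb\}$ otherwise. Thus $\ev\,\rb$ only calls $\rb$ on $\ev$-final terms, and
is an eval-readback evaluator.

\section{Structuring the strategy space}\label{sec:struct}

\subsection{Paths and derivatives}
A \emph{path} of a context, or of a position in a term, is a word over
$\{\lambda,@,\n,\rr\}$ read from the root. It has $\lambda$ for entering a body and
$@$ for entering an operator. For entering the operand of $PN$ it has $\rr$ if $P$
is an abstraction, $\n$ if $P$ is rigid, and either letter if $P$ is not a WHNF. A
position is \emph{exposed} if it has only one path.

A \emph{marker} is a letter $\rr$ or a factor $@\lambda$. These are the two ways of
passing through a redex. A word without markers is \emph{outer}. A \emph{block} is
a word $@^k\lambda$, $@^k\n$ or $@^k\rr$ with $k\ge0$. An \emph{address} is a
concatenation of blocks. Every word is uniquely an address followed by some
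$@^k$.

Extend $\la$, $\arb$ and $h(q)=\opa(q)\opb(q)$ to morphisms of $Q^*$. For a word $u$
with first name $q$, put $o(u)=\opa(q)$ and $\ara(u)=\ara(q)$. Both are $\eps$ when
$u=\eps$.

\begin{defi}
The \emph{derivatives} of $u$ along blocks are
\[
u/@^k\lambda=\la(o^k(u)),\qquad u/@^k\rr=\ara(o^k(u)),\qquad u/@^k\n=\arb(h^k(u)).
\]
The derivative along an address is taken block by block. The \emph{language} of
$u$ is
\[
L(u)=\{w@^k : w\text{ is an address},\ u/w\ne\eps,\ k\ge0\}.
\]
\end{defi}
Along an outer address the derivative is a morphism. Hence an outer address lies
in $L(u)$ iff it lies in $L(q)$ for some name $q$ of $u$.

\begin{lem}\label{lem:unfold}
Let $u\ne\eps$.
\begin{enumerate}
\item[(a)] The run of $u$ on $\lambda x.B$ is the run of $u/\lambda$ on $B$.
\item[(b)] On $xN_{m-1}\cdots N_0$, the successive names called on the subterm
$xN_{m-1}\cdots N_k$ form $h^k(u)$, and those called on $N_k$ form $u/@^k\n$. The
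run interleaves the runs of the words $u/@^k\n$ on the $N_k$.
\item[(c)] On $(\lambda x.B)NN_1\cdots N_k$, the first name of $o^k(u)$ is called on
the head redex. The run consists of the run of $u/@^{k+1}\lambda$ on $B$, the run
of $u/@^k\rr$ on $N$, the contraction of the head redex, and the run of $u$ on the
resulting term. It ends with the first of these that is infinite, if any.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) is the rule for abstractions. For (b), each name $q$ calls $h(q)$ on a
rigid operator and then $\arb(q)$ on the operand. For (c), descend through $k$
first premises, apply the contraction rule, and use Lemma~\ref{lem:restart}(c).
\end{proof}

A \emph{test context} for a word $w$ is built from the outside in, using
\[
\lambda x.\Box,\qquad \Box\,\I,\qquad x\,\F\,\Box,\qquad \F\,\Box
\]
for the letters $\lambda$, $@$, $\n$, $\rr$ respectively. Each head variable may be
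free or bound by the context. Its only path is $w$. Test contexts $C$ have two
properties.
\begin{enumerate}
\item[(P)] If $w$ is an address, the run of $u$ on $C\pl M$ starts with the run of
$u/w$ on $M$, and the next step, if any, is not inside the hole. This follows from
Lemma~\ref{lem:unfold} by induction on the number of blocks.
\item[(N)] $C\pl\I$ is strongly normalising. Indeed, the terms
$T::=\I\mid\lambda x.T\mid T\I\mid x\F T\mid\I\F T\mid\F T$ are closed under
reduction, and each step lowers their number of applications.
\end{enumerate}

\subsection{Automata and simple evaluators}
Call an evaluator \emph{simple} if it is a name in a system where every $\opb$ is
$\eps$ and every parameter has length at most one.

\begin{prop}\label{prop:dfa}
For $u\ne\eps$, the language $L(u)$ is nonempty, regular, prefix-closed and closed
under appending $@$. It has a deterministic automaton whose states are pairs of
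reduced words. Conversely, every language with these four properties is the
language of a simple evaluator.
\end{prop}
\begin{proof}
For each of $h$, $o$, $\la$, $\ara$ and $\arb$, the reduced form of the value
depends only on the reduced form of the argument. Start at $(u,u)$. From $(a,b)$,
the letter $@$ leads to $(h(a),o(b))$. The letters $\lambda$, $\rr$, $\n$ lead to
$(c,c)$, where $c$ is $\la(b)$, $\ara(b)$, $\arb(a)$ respectively. Reduce all words.
The only rejecting state is the sink $(\eps,\eps)$, and no $@$-transition enters it
from another state.

Conversely, take as names the accepting states $s$ of a deterministic automaton.
Give $s$ the parameters $(s\cdot\lambda,\,s\cdot @,\,s\cdot\rr,\,\eps,\,s\cdot\n)$,
where the dot denotes a transition and rejecting states are read as $\eps$.
\end{proof}

\subsection{Precedence among operands}
The language does not record how the work on different operands is interleaved.

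\begin{defi}
An \emph{operand pair} of $u$ is a pair $(@^i\n\tau,\,@^j\n\tau')$ of outer
addresses in $L(u)$ with $i>j$. Let $q$ be the first name of $h^j(u)$ whose
language contains $@^{i-j}\n\tau$ or $\n\tau'$. The pair belongs to $\Prec(u)$ if
$@^{i-j}\n\tau\in L(q)$.
\end{defi}
By Lemma~\ref{lem:unfold}(b), membership has the following meaning on a neutral.
The first call on $N_i$ of a name whose language contains $\tau$ comes before the
first call on $N_j$ of a name whose language contains $\tau'$. Like $L(u)$, the set
$\Prec(u)$ depends only on the reduced form of $u$.

\section{One-step equivalence}

\subsection{Statement of one-step equivalence}
\begin{thm}\label{thm:one}
Let $u$ and $v$ be evaluators.
\begin{enumerate}
\item[(i)] $u\approx v$ iff $L(u)=L(v)$.
\item[(ii)] $u\equiv v$ iff $L(u)=L(v)$ and $\Prec(u/w)=\Prec(v/w)$ for every
address $w$.
\item[(iii)] Deciding either relation is PSPACE-complete.
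\end{enumerate}
In particular, both relations are preserved by derivatives.
\end{thm}

\begin{cor}[Fusion]\label{cor:fusion}
Let $u\ne\eps$, and let $y$ be a new name with parameters
\[
(\la(u),\,o(u),\,\ara(u),\,h(u),\,\arb(u)).
\]
Then $u\approx y$, and $u\approx s$ for some simple evaluator $s$. The following are
equivalent: $u\equiv y$; $u$ is one-step equivalent to some eval-apply evaluator;
$\Prec(u)$ contains every operand pair with $j=0$.
\end{cor}
\begin{proof}
Proposition~\ref{prop:dfa} supplies $s$. Since $o(u)$ is a prefix of $h(u)$, the
words $h(y)$ and $h(u)$ have the same reduced form. So do the derivatives of $y$
and $u$ along any nonempty address. Thus $L(y)=L(u)$, and condition (ii) can only
fail at $w=\eps$ on operand pairs with $j=0$. For a single name, all such pairs
belong to $\Prec$.
\end{proof}

\subsection{Proof by test contexts}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
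(i) Suppose that $L(u)=L(v)$. Corresponding derivatives then have equal languages.
We show that a finite run of $u$ on $M$ can be rearranged into the run of $v$. The
proof is by lexicographic induction on $t_u(M)$ and the size of $M$, for all such
pairs at once. Variables and empty evaluators are trivial. In cases (a) and (b) of
Lemma~\ref{lem:unfold}, the component runs are no longer and the terms are
smaller. Any two interleavings of the same operand runs differ by permitted
exchanges. In case (c), the three component runs are shorter. By symmetry,
$u\approx v$.

Conversely, let $w$ be an address in just one of the languages, with test context
$C$. Both evaluators converge on $C\pl{\I\I}$ by (N), and exactly one starts with
$\I\I$ by (P). This term has no two disjoint redexes, so exchanges cannot alter a
first step. Hence $u\not\approx v$.

(ii) Suppose that $u\equiv v$. By (P), $u/w$ and $v/w$ have the same first step on
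every term. Membership of an operand pair in $\Prec$ is revealed by the first step
on $xN_i\cdots N_0$, where $N_i$ and $N_j$ are test contexts for $\tau$ and $\tau'$
filled with $\I\I$, and the other operands are $\I$.

Conversely, assume the conditions, which pass to derivatives. We show by
induction on $M$ that the first steps agree. Abstractions and terms with a head
redex are covered by Lemma~\ref{lem:unfold}(a),(c). For rigid terms, define sets
of outer addresses by $O(N)=\{\eps\}$ if $N$ is not a WHNF, and
\[
O(\lambda x.B)=\lambda\,O(B),\qquad
O(xN_{m-1}\cdots N_0)=\textstyle\bigcup_k @^k\n\,O(N_k).
\]
By Lemma~\ref{lem:unfold}, $N$ is $q$-final iff $O(N)\cap L(q)=\emptyset$. So the
first step on $M=xN_{m-1}\cdots N_0$ is made by the earliest call, on some $N_k$, of
a name whose language contains some $\tau\in O(N_k)$. The language $L(u)$ says
which $(k,\tau)$ have such a call. The set $\Prec(u)$ orders the first such calls
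for different $k$. Hence $u$ and $v$ either make no step or choose the same
operand $N_k$. Their steps there are the first steps of $u/@^k\n$ and $v/@^k\n$,
which agree by induction.

(iii) To detect a difference of languages, guess a word letter by letter and keep
the two states of Proposition~\ref{prop:dfa}. To detect a difference of
precedence, guess $w@^j$ in the same way, which gives the reduced forms of
$h^j(u/w)$ and $h^j(v/w)$. Then guess $@^{i-j}\n\tau$ and $\n\tau'$, running the
automaton of every name on each. All of this takes polynomial space.

For hardness, take two nondeterministic automata over $\{\lambda,\n\}$ with all
states accepting. Add a name $\mathsf{bn}=(\eps,\mathsf{bn},\eps,\eps,\eps)$. Make
each state $q$ a name with parameters $(a,\mathsf{bn},\eps,\eps,b)$, where $a$ lists
its $\lambda$-successors and $b$ its $\n$-successors. Then $L(q)$ is the language of
the state $q$ followed by $@^*$, and no derivative has an operand pair. So both
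relations coincide with equivalence of the automata.
\end{proof}

\section{Big-step equivalence}

\subsection{Statement of big-step equivalence}
We describe by a one-player game what can happen to a redex that one evaluator
contracts earlier than the other.

\begin{defi}
Fix $L=L(u)$. A word $w$ either \emph{fails} or has a set of \emph{successors}.
\begin{enumerate}
\item[(C)] Let $w\notin L$, and let $p$ be its shortest prefix outside $L$. If $p$
has no marker, or its last marker is $\rr$, then $w$ fails. Otherwise a successor
is obtained from $w$ by deleting the last marker $@\lambda$ of $p$ and changing any
set of the later letters $\n$ into $\rr$.
\item[(X)] Let $w\in L$. If $w\rr\in L$, then $w$ fails. Otherwise the successors
are the words $w\sigma'$, where $w@\lambda\sigma\in L$ and $\sigma'$ arises from
$\sigma$ by changing any set of letters $\n$ into $\rr$.
\end{enumerate}
A word is \emph{safe for $u$} if no failing word is reachable from it in zero or
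more moves.
\end{defi}
Move (C) contracts an enclosing redex, and the substitution may turn neutrals
into redexes. Move (X) applies once $u$ reaches the redex. At that point $u$ must
leave the operand alone, and whatever it does in the body is early work in turn.

\begin{thm}\label{thm:big}
For evaluators $u$ and $v$ the following are equivalent.
\begin{enumerate}
\item[(1)] $D(u)=D(v)$.
\item[(2)] $u\simeq v$.
\item[(3)] $u\simeq v$ and $t_u=t_v$.
\item[(4)] Every word of $L(v)\setminus L(u)$ is safe for $u$, and every word of
$L(u)\setminus L(v)$ is safe for $v$.
\end{enumerate}
These conditions are decidable in doubly exponential time, and deciding them is
PSPACE-hard.
\end{thm}

A word outside $L$ that has no factor $@\lambda$ fails at once. This gives a useful
invariant.

\begin{cor}\label{cor:inv}
If $u\simeq v$, then $L(u)$ and $L(v)$ contain the same words without $@\lambda$.
\end{cor}

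The implications $(3)\Rightarrow(2)\Rightarrow(1)$ are trivial. If one evaluator is
$\eps$, each condition says that the other is $\eps$ too. Otherwise, by
Corollary~\ref{cor:fusion}, we may assume that $u$ and $v$ are simple. We do so for
the rest of this section.

\subsection{Proof that safety is sufficient}
Until its first step, a simple evaluator with language $L$ traverses the term
depth first, operators before operands. It visits the exposed positions whose
path is in $L$. It never reaches the operand of an operator that is not a WHNF,
because that operator would have produced a step. Thus it contracts the first
redex, in post-order, among the exposed redexes with path in $L$.

\begin{lem}\label{lem:first}
For a simple evaluator with language $L$ and a context $C$, one of the following
holds for all $H$ simultaneously.
\begin{enumerate}
\item[(a)] The hole of $C\pl H$ is visited before any step. In particular $C$ is
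exposed, with path in $L$.
\item[(b)] The first step is $C\pl H\to C_1\pl H$, disjoint from the hole. Every
path of $C_1$ is a path of $C$.
\item[(c)] Every path of $C$ fails by \textup{(C)}. Either $C\pl H$ is final, or the
first step contracts a redex with the hole in its operand.
\item[(d)] No path of $C$ is in $L$ or fails. The first step contracts the redex
$(\lambda g.B)N$, with the hole in $B$, whose marker \textup{(C)} deletes. It has the
form $C\pl H\to C_1\pl{H[N/g]}$, and every path of $C_1$ is a successor of a path
of $C$.
\end{enumerate}
\end{lem}
\begin{proof}
The traversal does not depend on $H$ until the hole is visited. Suppose that (a)
does not hold. If the first step is disjoint from the hole, we have (b), since
reduction preserves both kinds of WHNF.

Otherwise there is no step, or it is at an ancestor of the hole. The traversal of
the deepest visited ancestor has then been completed. So all paths of $C$ share a
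prefix $p\notin L$, consisting of the path of that ancestor, which is in $L$, and
one more letter. The markers of $p$ correspond to the visited ancestors that are
redexes. Here we use that the operator of a visited application is always
visited. The first step contracts the deepest of these redexes, if there is one.
This gives (c) or (d).

In case (d), the contraction removes the marker. The substitution only affects
operators below it, and abstractions remain abstractions. So the only other
possible changes to a path are from $\n$ to $\rr$ after the marker.
\end{proof}

Say that $u$ \emph{absorbs} a step $M\to M'$ if it diverges on both terms, or
converges on both with the same result and $t_u(M)=t_u(M')+1$. By
Lemma~\ref{lem:restart}(c), $u$ absorbs its own first steps. Call a step \emph{safe}
if all paths of its position are safe for $u$.

\begin{lem}\label{lem:absorb}
The evaluator $u$ absorbs every safe step.
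\end{lem}
\begin{proof}
Let the step be $M=C\pl{(\lambda x.P)N}\to M'=C\pl{P[N/x]}$. Write $t=t_u$ and
$\mu=\min(t(M),\,t(M')+1)$. If $\mu=\infty$ there is nothing to prove. Otherwise we
use induction on $\mu$ and the cases of Lemma~\ref{lem:first}.

Safety excludes (c). In cases (b) and (d), the first steps of $u$ take $M$ and $M'$
to terms related by a step at the hole of $C_1$. That step is safe and has measure
$\mu-1$, so the induction hypothesis applies.

In case (a), let $w\in L$ be the path of $C$. Safety gives $w\rr\notin L$. So the
first step of $u$ on $M$ is either $M\to M'$, and we are done, or a step $P\to P_1$
at an exposed position with path $w@\lambda\sigma\in L$. Put
\[
M_1=C\pl{(\lambda x.P_1)N},\qquad M_1'=C\pl{P_1[N/x]} .
\]
The step $M_1\to M_1'$ is safe, because its path is $w$. The step $M'\to M_1'$ is
safe, because its paths are successors $w\sigma'$ of $w$.

If $\mu=t(M)$, then $t(M_1)=\mu-1$. The induction hypothesis applies to
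$M_1\to M_1'$ and gives $t(M_1')=\mu-2$, so it also applies to $M'\to M_1'$. If
$\mu=t(M')+1$, it applies first to $M'\to M_1'$, again giving $t(M_1')=\mu-2$, and
then to $M_1\to M_1'$. Either way all four terms have the same result, $t(M)=\mu$
and $t(M')=\mu-1$.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(3)$]
Suppose that one of the evaluators converges on $M$. We use induction on
$\min(t_u(M),t_v(M))$. If no exposed redex of $M$ has its path in $L(u)\cup L(v)$,
then $M$ is final for both. Otherwise contract the first such redex in
post-order. For each evaluator, this is either its own first step or, by (4), a
safe step. Both absorb it, and the induction hypothesis applies to the reduct.
\end{proof}

\subsection{Proof that safety is necessary}\label{sec:nec}
Assume $D(u)=D(v)=D$. Write $M\sim N$ if both terms or neither belong to $D$. A
first step of either evaluator preserves membership in $D$.

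Every name evaluates $\I\F$ to $\F$, so it treats $\I\F N$ like $\F N$ after one
step. Consider terms that differ only by interchanging $\I\F$ and $\F$ in operator
positions. This relation is preserved by substitution. By induction on
derivations, related terms converge together, with related results. We therefore
identify them in this subsection. Substituting $\I$ for $x$ now turns $x\F\Box$
into $\F\Box$, that is, $\n$ into $\rr$.

Let $L$ be the language of either evaluator, and let $C$ be a test context for $w$.
Case (b) of Lemma~\ref{lem:first} cannot occur, so that lemma and (N) give the
following.
\begin{enumerate}
\item[(T1)] Let $w\in L$. Then $C\pl\Omega\notin D$. Moreover
$C\pl{(\lambda x.P)N}\sim C\pl{P[N/x]}$ if $P$ is normal and either $N$ is normal or
$w\rr\notin L$.
\item[(T2)] If $w\notin L$ fails, then $C\pl H\in D$ for every $H$.
\item[(T3)] If $w\notin L$ does not fail, then $C\pl H\sim C_1\pl{H[\I/g]}$ for every
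$H$, where $C_1$ is a test context for a successor and $g$ is the variable of the
contracted redex. Every test context $C_1$ for every successor arises in this way,
with any sufficiently fresh $g$.
\end{enumerate}
For the last assertion, insert $(\lambda g.\Box)\I$ into $C_1$ at the deleted marker
and use $g\F\Box$ for each changed letter.

Call a term \emph{tame} if all its redexes have operator $\I$. Equivalently, it is
$P^\circ[\I/g]$ for a normal $P^\circ$, where $g$ can be any fresh variable. Call a
word $w$ \emph{non-strict} if
\[
C\pl\Omega\notin D\quad\text{and}\quad C\pl{\F\Omega}\in D
\]
for all its test contexts $C$. Call it \emph{transparent} if, in addition,
\begin{equation}\label{eq:transp}
C\pl{(\lambda x.P)\I}\sim C\pl{P[\I/x]}
\end{equation}
for all those $C$ and all tame $P$. Both notions depend only on $D$.

\begin{lem}\label{lem:guard}
A non-strict word $w$ does not fail, and its \textup{(C)}-successors are non-strict.
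Moreover $C\pl{\I H}\sim C\pl H$ for every test context $C$ for $w$ and every $H$.
\end{lem}
\begin{proof}
Suppose $w\in L$. Since $C\pl{\F\Box}$ is a test context for $w\rr$, (T1) gives
$w\rr\notin L$, and then also the last claim. Suppose $w\notin L$. It does not fail
by (T2), and its successors are non-strict by (T3). The last claim follows from
(T3) by induction on the length of $w$.
\end{proof}

\begin{lem}\label{lem:transp}
The successors of a transparent word are transparent. Hence transparent words are
safe for both evaluators.
\end{lem}
\begin{proof}
For (C)-successors use (T3) with $g$ fresh. Now let $w\in L$ be transparent and
$w@\lambda\sigma\in L$. For test contexts $C$ for $w$ and $E$ for $\sigma$, put
\[
A=C\pl{(\lambda x.E)\I},\qquad B=C\pl{E[\I/x]} .
\]
The contexts $A$ are exactly the test contexts for $w@\lambda\sigma$. The contexts
$B$ are exactly those for the words $w\sigma'$, and a given $B$ is obtained with any
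fresh $x$.

\emph{Claim.} The words $w@\lambda\sigma$ and $w\sigma'$ are non-strict, and
\begin{equation}\label{eq:AB}
A\pl H\sim B\pl{H[\I/x]}\qquad\text{for every tame }H .
\end{equation}

We use induction on the length of $\sigma$. First let $H$ be tame and not an
abstraction. Form $\hat E$ from $E$ by writing each $\F\Box$ as $\I\F\Box$, and by
replacing each $\lambda y.\Box$ with $\I(\lambda y.\Box)$. Call the latter
occurrences of $\I$ \emph{guards}. The term $\hat E\pl H$ is tame, so
\eqref{eq:transp} applies to it. Now remove the guards on both sides, from the
outside in. When its turn comes, each guard fills a test context for
$w@\lambda\sigma_1$ or $w\sigma_1'$, where $\sigma_1$ is a proper prefix of $\sigma$.
These words are non-strict by induction, so Lemma~\ref{lem:guard} permits the
removal. This proves \eqref{eq:AB} for non-abstractions.

We use three instances, together with (T1) for $w@\lambda\sigma$.
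\begin{itemize}
\item For $H=\Omega$ we have $A\pl\Omega\notin D$, hence $B\pl\Omega\notin D$.
\item For $H=\I\F(x\Delta\Delta)$ we have $A\pl H\sim A\pl\I\in D$, hence
$B\pl{\F\Omega}\in D$.
\item For $H=\I\F\Omega$ this gives $A\pl{\F\Omega}\in D$.
\end{itemize}
So the words are non-strict. For an arbitrary tame $H$, apply \eqref{eq:AB} to
$\I H$ and use Lemma~\ref{lem:guard}. The claim is proved.

It remains to prove \eqref{eq:transp} for $B$. Let $P$ be tame. Choose $x$ fresh and
write $P=P^\circ[\I/x]$ with $P^\circ$ normal. Then
\begin{align*}
B\pl{(\lambda y.P)\I}&\sim B\pl{\I(\lambda y.P)\I}\sim A\pl{\I(\lambda y.P^\circ)\I}
\sim A\pl{(\lambda y.P^\circ)\I}\\
&\sim A\pl{P^\circ[\I/y]}\sim B\pl{P[\I/y]} .
\end{align*}
The first and third links use Lemma~\ref{lem:guard} and the claim for $\sigma @$.
The second and fifth use \eqref{eq:AB}. The fourth is (T1).
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(4)$]
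Let $w\in L(v)\setminus L(u)$. For every test context $C$ for $w$, every variable $g$
and every normal $P^\circ$, (T1) for $v$ gives
\[
C\pl\Omega\notin D,\qquad C\pl{\F(g\Delta\Delta)}\in D,\qquad
C\pl{(\lambda x.P^\circ)\I}\sim C\pl{P^\circ[\I/x]} .
\]
By (T2), $w$ does not fail for $u$. Applying (T3) for $u$ to these three statements
shows that every successor of $w$ is transparent. By Lemma~\ref{lem:transp}, $w$ is
safe for $u$. The other half of (4) is symmetric.
\end{proof}

\subsection{Proof of decidability}
We construct a pushdown automaton that can reach failure iff some word of
$L(v)\setminus L(u)$ is unsafe for $u$. Let $L=L(u)$, let $S$ be the set of names of
$u$, and let $\delta(w)\in S\cup\{\bot\}$ be the state reached on $w$, where $\bot$
is rejecting.

\paragraph{Scanning.}
Changing a letter $\n$ into $\rr$ has no influence on a play while the prefix before
that letter is outside $L$. We may postpone the change until that prefix first
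lies in $L$, or drop it if this never happens. The postponed change is legal,
because the move just made has deleted a marker to the left of the letter. We
consider only plays normalised in this way.

Follow such a play by keeping a \emph{scanned} prefix $e$ of the current word. If
$e\in L$, scan the next letter, or make an (X)-move if there is none. If
$e\notin L$, make a (C)-move. The prefix before any marker of $e$ always lies in
$L$. This is clear for scanned markers. It holds for a marker created at the place
of a deletion, and for changed letters by normalisation. So a (C)-move deletes the
last marker of $e$, and fails if that marker is $\rr$ or absent.

A change to an unscanned letter is performed when the letter is scanned. It is
permitted once at least one move has been made. A later change is guessed when the
letter is scanned, by choosing the deletion at which it will occur. The
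\emph{versions} of $e$ are $e$ itself and the words obtained by repeatedly deleting
the last marker, performing the guessed changes, until the last marker is $\rr$ or
absent.

\paragraph{The stack.}
In the longest suffix of $e$ over $\{@,\lambda\}$, match $@$ and $\lambda$ as opening
and closing brackets. Write $e=e_0@e_1@\cdots @e_m$, displaying the unmatched
letters $@$ of that suffix. The words $e_1,\dots,e_m$ are well bracketed. Successive
deletions empty $e_m$, then $e_{m-1}$, and so on, and finally act on $e_0$.

Let $W_j$ list the states $\delta(e_0@\cdots @e_{j-1}@e_j')$ as $e_j'$ runs through
the versions of $e_j$, omitting $\bot$. The stack is $W_0,\dots,W_m$. Write
$W\cdot d$ for applying the transition $d$ to every entry of $W$ and omitting
$\bot$. Scanning a letter acts as follows.
\begin{itemize}
\item For $@$, push the one-entry list $s\cdot @$, where $s$ is the first entry of
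$W_m$.
\item For $\lambda$ with $m=0$, replace $W_0$ by $W_0\cdot\lambda$. With $m>0$,
replace the top two lists by the concatenation $(W_m\cdot\lambda)\,W_{m-1}$. Indeed,
deletions in $e_{m-1}@e_m\lambda$ first empty $e_m$, then remove the enclosing pair,
and then act on $e_{m-1}$.
\item For $\n$ or $\rr$, first collapse the stack. While $m>0$, replace the top two
lists by $W_m\,(W_{m-1}^-\cdot @)$. Here $W_{m-1}^-$ lacks the first entry of
$W_{m-1}$, whose image is already the last entry of $W_m$. The result
$s_0\cdots s_l$ lists the states, other than $\bot$, of all versions of $e$. For
$\rr$, replace it by $s_0\cdot\rr$. For $\n$, replace it by
$(s_0\cdots s_l)\cdot\n$, or guess a change at entry $i$ and replace it by
$(s_0\cdots s_{i-1})\cdot\n$ followed by $s_i\cdot\rr$. The choice $i=0$ requires an
earlier move.
\end{itemize}
The (C)-moves caused by a letter amount to omitting the leading entries $\bot$. The
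play fails by (C) exactly when the only list on the stack becomes empty. For an
(X)-move, the state $\delta(e)$ is the first entry of the top list.

\paragraph{Bounding the lists.}
Allow the automaton to discard any entry that repeats an earlier entry of its
list. Each stored list is then a sublist of the true list that contains all first
occurrences, and the updates above preserve this. First entries and emptiness are
therefore computed correctly. Only opportunities to guess a change are lost.

In a given play, at most one entry of a given list is used for a change that is
actually performed, because the versions after that entry are never reached.
Keeping this entry and the first occurrences suffices to simulate the play. So
lists of length at most $|S|+1$ suffice.

\paragraph{Generating the letters.}
Until the first (X)-move, the finite control guesses the letters and runs the
automaton of $v$ on them, before any changes. It allows the first (X)-move,
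including failure by (X), only after a (C)-move. This ensures that the starting
word is in $L(v)\setminus L(u)$. At an (X)-move it reports failure if
$\delta(e\rr)\ne\bot$. Otherwise it guesses $\sigma$ by running the automaton of $u$
from $\delta(e@\lambda)$.

The pushdown automaton has size exponential in the simple evaluators, which have
size exponential in the original systems. This gives the upper bound. The
evaluators in the hardness proof of Theorem~\ref{thm:one} have no factor $@\lambda$
in their languages. By Corollary~\ref{cor:inv}, the same reduction proves hardness
of $\simeq$. This completes the proof of Theorem~\ref{thm:big}. \qed

\section{Expressive power of the eval-readback style}
Let $\doteq$ be either $\equiv$ or $\approx$.

\begin{defi}
The \emph{core} of $a\ne\eps$ is the sequence of pairs
$(a/@^{k+1}\lambda,\ a/@^k\rr)$ for $k\ge0$. The \emph{$\doteq$-rank} of $u\ne\eps$ is
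the number of cores of the words $o^j(u/w)$, for addresses $w\in L(u)$ and $j\ge0$,
counted up to componentwise $\doteq$.
\end{defi}
The core says how the body and the operand of a head redex are prepared for
contraction. It depends only on the first name of $a$, and its tail is the core of
$o(a)$. Rank one says that all redexes are prepared alike, which extends the notion
of a balanced hybrid to arbitrary evaluators.

\begin{thm}\label{thm:rank}
The least number of contracting names in an evaluator $\doteq$-equivalent to $u$ is
the $\doteq$-rank of $u$. The rank, and an evaluator attaining it, are computable.
\end{thm}
\begin{proof}
The components of these cores are the derivatives $u/w@^{j+k+1}\lambda$ and
$u/w@^{j+k}\rr$. So the rank is invariant under $\doteq$. Let $C$ be a test context
for $w@^j$. By Lemma~\ref{lem:unfold}, the execution on $C\pl{\I\I}$ calls the first
name of $o^j(u/w)$ on $\I\I$. That name is therefore contracting, which gives the
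lower bound.

These first names can be read off the automaton of $u$. Two cores are compared by
Theorem~\ref{thm:one}. It suffices to compare the components with $k<|Q|^2$, since
the pair of first names must then repeat. So the rank is computable.

For the upper bound, choose a representative $a_\kappa=o^j(u/w)$ of each class
$\kappa$, and let $\kappa'$ be the class of $o(a_\kappa)$. For each name $q$, let
$\kappa(q)$ be the class of its core if that is among these classes, and any class
otherwise. Define a morphism by $\theta(q)=e_{\kappa(q)}\,\bar q$, with new names
\[
\begin{array}{c|ccccc}
 &\la&\opa&\ara&\opb&\arb\\ \hline
e_\kappa&\eps&e_{\kappa'}\,b_\kappa&\theta(a_\kappa/\rr)&\eps&\eps\\
b_\kappa&\theta(a_\kappa/@\lambda)&b_\kappa&\eps&\eps&\eps\\
\bar q&\theta(\la(q))&\theta(h(q))&\eps&\eps&\theta(\arb(q))
\end{array}
\]
The names $b_\kappa$ and $\bar q$ are only called on results of some $e_\kappa$ or on
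operators of neutrals. So only the $e_\kappa$ can be contracting in $\theta(u)$.

The names $e_\kappa$ and $b_\kappa$ call nothing on operands of neutrals. Erasing
them from $h^k(\theta(a))$ leaves the barred copy of $h^k(a)$. It follows that
$\theta(a)/c=\theta(a/c)$ for every outer block $c$, and that
$\Prec(\theta(a))=\Prec(a)$.

Now let $a\ne\eps$ be a derivative of $u$, and let $\kappa$ be the class of $o^k(a)$.
The first name of $o^k(\theta(a))$ is $e_\kappa$. Hence
\[
\theta(a)/@^k\rr=\theta(a_\kappa/\rr),\qquad
\theta(a)/@^{k+1}\lambda=\theta(a_\kappa/@\lambda).
\]
Here $a_\kappa/\rr\doteq a/@^k\rr$ and $a_\kappa/@\lambda\doteq a/@^{k+1}\lambda$, and
all four words are derivatives of $u$. By induction on the address $w$, we obtain
$\theta(u)/w=\theta(a)$ for some derivative $a$ of $u$ with $a\doteq u/w$. Since
$\theta$ erases no name, Theorem~\ref{thm:one} gives $\theta(u)\doteq u$.
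\end{proof}

\begin{cor}\label{cor:power}
For each of $\equiv$, $\approx$ and $\simeq$, it is decidable whether a given
$v\ne\eps$ is equivalent to an eval-readback evaluator.
\end{cor}
\begin{proof}
For the first two relations the condition is rank one. For the third, let $O$ be
the set of outer addresses in $L(v)$, and let $m$ be the number of states of the
automaton of $v$. For $0\le d\le\infty$, let $v_d$ be a simple evaluator with
language
\[
O\,\bigl(@^+\lambda\,\{\lambda^j:j<d\}\bigr)^*\,@^* .
\]
Each $v_d$ has $\approx$-rank one. We show that $v$ has a big-step equivalent
eval-readback evaluator iff its $\approx$-rank is one or $v\simeq v_d$ for some
$d\in\{0,\dots,m,\infty\}$. The condition is decidable, and it is sufficient by
Theorem~\ref{thm:rank}.

Let $v\simeq u$, where $u$ has the single contracting name $e$. All cores of $u$ are
then constant, with value $(\la(o(e)),\,\ara(e))$. If $L(u)=L(v)$, then $v$ has
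$\approx$-rank one. Otherwise Section~\ref{sec:nec} provides a transparent word.
Making (C)-moves for $u$, we reach a transparent $w\in L(u)$. As $w\rr\notin L(u)$, we
have $\ara(e)=\eps$. No word $w@\lambda\sigma\n$ is in $L(u)$, for otherwise $w\sigma$
and $w\sigma\rr$ would both be non-strict, which the definition excludes. So the
outer addresses of $\la(o(e))$ are the $\lambda^j$ with $j<d$, for some $d$. With
Corollary~\ref{cor:inv} this gives $L(u)=L(v_d)$.

Suppose that $O\lambda\subseteq O$. From a word of $L(v_d)$, the (C)-moves for $v_0$
delete all markers and reach a word of $O@^*$. That word neither fails nor has
successors. Hence $v\simeq v_d\simeq v_0$.

Otherwise choose $\tau\in O$ with $\tau\lambda\notin O$. For $j\ge1$, the word
$\tau @\lambda\lambda^j$ is in both $L(u)$ and $L(v)$ or in neither. Indeed, for an
evaluator that lacks it, its successor $\tau\lambda^j$ fails. If $2\le d<\infty$, then
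$L(v)$ contains $\tau @\lambda\lambda^{d-1}$ but not $\tau @\lambda\lambda^d$. This
forces $d\le m$.
\end{proof}

\section{Summary and conclusions}\label{sec:summary}
The lists in \cite[Sec.~9]{NGP24} contain 8 uniform evaluators, 22 balanced
hybrids, 11 unbalanced hybrids and 22 eval-readback evaluators, with the shapes of
Section~\ref{sec:char}. We use their notation. A triple gives $\la,\ara,\arb$, with
$\mathsf I$, $\mathsf S$, $\mathsf H$ for $\eps$, $\ev$, $\hy$. In
$\hyb{XXX}{YYY}$, the left triple describes $\hy$ and the right one $\ev$. The
\emph{partner} of $\ev\,\rb$ is the balanced hybrid whose $\la$ and $\arb$ are those
of $\ev\,\rb$, with $\hy$ written for $\ev\,\rb$.

\begin{prop}
\begin{enumerate}
\item[(a)] Each of the 22 eval-readback evaluators is equivalent to its partner
modulo commuting redexes. For 18 of them the equivalence is one-step. The other
four are those with $\arb(\rb)=\rb$, among them \texttt{byValue}. They are not
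one-step equivalent to any eval-apply evaluator.
\item[(b)] The 63 evaluators form 44 classes under $\equiv$, 39 under $\approx$, and
37 under $\simeq$.
\item[(c)] None of the 11 unbalanced hybrids converges on the same terms as any
eval-readback evaluator.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Substituting $\ev\,\rb$ for $\hy$ commutes with $h$, $o$, $\la$, $\ara$ and $\arb$,
up to reduced forms. So partners have equal languages.

Every nonempty word $h^j(u/w)$ that arises reduces to one name, to $\ev\,\rb$, or to
$\ev\,\hy$. If $\arb(\ev)=\eps$, then $L(\ev)$ contains neither of the two addresses
used in the definition of $\Prec$. If $\arb(\rb)=\eps$, it contains both. In either
case $\Prec$ contains every operand pair, and Theorem~\ref{thm:one}(ii) applies.

Four evaluators remain. They have $\arb(\ev)=\ev$, $\arb(\rb)=\rb$, $\la(\ev)=\eps$
and $\la(\rb)\ne\eps$. Their operand pair $(@\n\lambda,\n)$ is not in $\Prec$, so
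Corollary~\ref{cor:fusion} applies. Concretely, they contract the right-hand redex
of $x(\lambda y.\I\I)(\I\I)$ before the left-hand one.

(b) The table gives the outer addresses of the 41 eval-apply evaluators. Here
$\nu=@^*\n$, and `all' means $(\lambda+\nu)^*$. Rows are indexed by $(\la,\arb)$ of
$\ev$. The columns after the first are indexed by $(\la,\arb)$ of $\hy$.
\[
\begin{array}{c|c|ccccc}
 &\ev&\mathsf{IH}&\mathsf{SH}&\mathsf{HI}&\mathsf{HS}&\mathsf{HH}\\ \hline
\mathsf{II}&\eps&\nu^*&\nu^*(\eps+\lambda)&\lambda^*&\lambda^*(\eps+\nu)&\text{all}\\
\mathsf{IS}&\nu^*& &\nu^*(\eps+\lambda\nu^*)& &\lambda^*\nu^*&\text{all}\\
\mathsf{SI}&\lambda^*& &\nu^*\lambda^*& &\lambda^*(\eps+\nu\lambda^*)&\text{all}\\
\mathsf{SS}&\text{all}& & & & &
\end{array}
\]
Each of the 15 entries occurs once with all $\ara$ equal to $\eps$, and once with
all equal to $\ev$. The 11 hybrid entries occur once more with $\ara(\ev)=\ev$ and
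$\ara(\hy)=\hy$.

We apply Corollary~\ref{cor:inv}. The word $\rr$ singles out the 26 evaluators with
$\ara\ne\eps$. For these, the outer addresses following $@\rr$ determine the row.
The outer addresses themselves then determine the column, and those following $\rr$
determine balance. So the 26 are pairwise inequivalent.

Among the other 15, only equal table entries can be equivalent.
\begin{itemize}
\item For $\nu^*$, we have $\mathsf{IIS}\equiv\hyb{IIH}{III}$. The languages agree,
and $\Prec$ contains every operand pair, as in (a).
\item For `all', both $\hyb{HIH}{III}$ and $\hyb{HIH}{IIS}$ have the language of all
outer words. Only the first has $(@@\n\lambda,@\n)$ in $\Prec$. So they are related
by $\approx$ but not by $\equiv$.
\item The languages of $\mathsf{SII}$ and $\hyb{HIH}{SII}$ arise from those of
$\hyb{HII}{III}$ and $\hyb{HIH}{III}$, respectively, by appending $\{\lambda,@\}^*$.
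From an extra word, (C)-moves delete all markers and reach a word that neither
fails nor has successors. So each of these two pairs is related by $\simeq$ but not
by $\approx$.
\item The language of $\mathsf{SIS}$ contains $@\lambda\n$. For $\hyb{HIH}{III}$ this
word has the failing successor $\rr$. So $\mathsf{SIS}$ is in a class of its own.
\end{itemize}
The 41 evaluators thus form 40, 39 and 37 classes. The four exceptions in (a) have
distinct languages, so they add four classes under $\equiv$ and none otherwise.

(c) By the table, some outer address $\tau$ lies in $L(\hy)\setminus L(\ev)$. For an
unbalanced hybrid, $\rr\tau\in L(\hy)$ and $@\rr\tau\notin L(\hy)$. For an evaluator
with a single contracting name $e$, the derivatives along $\rr$ and $@\rr$ are both
$\ara(e)$. Apply Theorem~\ref{thm:big} and Corollary~\ref{cor:inv}.
\end{proof}

Part (a) contains the main result of \cite{NGP24}. It removes two of its six
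qualifications, including the one for the ahead machine, and shows that the other
four cannot be removed. Part (c) bears on the missing control structure discussed
in \cite[Sec.~9]{NGP24}. An unbalanced hybrid needs a second contracting function,
however many readbacks are added and however eval calls them.

\section{Related work}
The closest work is \cite{NGP24}. The template, the three notions of equivalence,
the notion of balance and the lists of Section~\ref{sec:summary} come from there.
The name $y$ in Corollary~\ref{cor:fusion} generalises the outcome of its fusion
proof. That paper builds on \cite{Ses02} and on the fusion of particular
evaluators in \cite{GPN14}. Biernacka, Charatonik and Drab \cite{BCD22} develop
phased strategies, which support algebraic reasoning about individual strategies
in Coq. Their framework includes right-to-left and nondeterministic strategies,
which ours does not.

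The agreement of head spine reduction with head reduction is known
\cite{BKKS87,NGP24}, including the equality of step counts, for which see also
\cite{CP20}. Lemma~\ref{lem:absorb} extends that agreement. Its counting argument is
in the spirit of random descent \cite{OT16}. Matching applications with
abstractions as brackets is a familiar device, see for example \cite{Reg94}. Our
derivatives are modelled on Brzozowski's \cite{Brz64}. Reduced words are the usual
normal forms of the free left regular band, and Theorem~\ref{thm:rank} follows the
pattern of the Myhill--Nerode theorem.

\section{Future work}
We have not determined the exact complexity of big-step equivalence, which lies
between PSPACE-hardness and doubly exponential time. Our separating terms may be
open, so on closed or strongly normalising inputs we claim only the sufficiency of
our conditions. Finally, the proofs depend on $\opa\ne\eps$. Without it, results
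need not be WHNFs and evaluators need not be history-free, and we do not know
whether equivalence remains decidable.

\end{document}
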